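\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\stp}{stp}

\begin{document}

\begin{center}
{\LARGE\bf Infinitesimal quadrangles and\\[.5ex] reducts of algebraic curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

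\begin{abstract}
We give a short proof, in all characteristics, of the theorem of Hasson and Sustretov that every reduct of an algebraic curve is locally modular or interprets an infinite field.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Four general points of a plane are joined by six lines, and the directions of five of these lines determine the direction of the sixth. This classical fact underlies von Staudt's coordinatization of projective geometry, in which both addition and multiplication are read off from quadrangles (see \cite[Ch.~VI]{VY}). Zilber's trichotomy predicts that a field can be recovered from far less regular incidence systems, namely from any strongly minimal structure that is not locally modular. The prediction fails in general \cite{Hr}, but it holds for Zariski geometries \cite{HZ} and in the following case, which is the subject of this paper.

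\begin{thm*}[Hasson--Sustretov \cite{HS}]
Let $M$ be an algebraic curve over an algebraically closed field $k$, and let $\Mm$ be a structure on $M(k)$ whose definable sets are constructible. If $\Mm$ is not locally modular, then it interprets a field that is $k$-definably isomorphic to $k$.
\end{thm*}

Marker and Pillay \cite{MP} treated expansions of $(\mathbb C,+)$, and Rabinovich \cite{Ra} the case $M=\A^1$. The proof in \cite{HS} detects tangency of curves by a drop in the number of their intersection points. It has two obstacles to overcome. Definable curves may have isolated points, which can conceal the drop. And in positive characteristic all curves of a family through a point may have the same tangent, so that composing them yields only a group. The field is found in a second round, by cases according to that group. Castle \cite{Ca} gave a one-round proof in characteristic zero, based on a theorem on detecting closure points of definable sets. Castle, Hasson and Ye \cite{CHY} extended the detection of closures to all characteristics, and rely on \cite{HOP} to pass from a group to a field. These later works also cover universes of higher dimension, which we do not consider.

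Our proof rests on two observations. The first (Proposition~\ref{plane}) is that near a generic point, after a weighted rescaling, \emph{every} two-dimensional family of curves becomes the family of straight lines. Hence the directions of the six sides of a suitable infinitesimal quadrangle satisfy the classical relation. If $\Mm$ sees that they are dependent, it interprets a field. If not, the number of quadrangles with these directions is the generic number. Since one quadrangle has collapsed to a point, some other must have appeared in its place, and this can only happen through a non-generic incidence, such as an isolated point of a curve. The second observation is that \emph{naming such an incidence also produces a field} (Claim~3 in the proof of Theorem~\ref{main}). So isolated points need be neither avoided nor detected. There is no composition of curves and no intermediate group. Beyond textbook algebra and stability theory, we use only Hrushovski's field configuration, as do all the proofs of the theorem just mentioned.

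Several ingredients are borrowed. Counting solutions in order to obtain a configuration is the strategy of Zilber and Rabinovich, and collapsing a configuration by a specialization is a technique of \cite{HZ}. The first non-constant Taylor coefficient serves as a slope in \cite{HS}, and powers of Frobenius are absorbed into coordinates in \cite{CHY,HOP}. From \cite{Ca} we take the use of a generic base point and of tuples whose rank equals their transcendence degree.

Section~\ref{background} fixes the setting, Section~\ref{slopes} contains the local geometry, and Section~\ref{field} constructs the field.

\section{Model-theoretic background}\label{background}

Let $M$ be an algebraic curve over an algebraically closed field $k$. It may be reducible, singular or incomplete. A \emph{reduct} of $M$ is a structure $\Mm$ on $M(k)$ whose definable sets are constructible. The words \emph{definable} and \emph{type} and the symbol $\acl$ always refer to $\Mm$. Finite sets in a constructible family have bounded size, so finiteness of a fibre is a definable condition.

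\begin{defn}
A \emph{family of curves} is a definable set $X\subseteq M^2\times T$, with $T\subseteq M^l$ definable, such that $\dim X_t=1$ for all $t\in T$. Its \emph{dimension} is $\dim T$. It is \emph{nearly faithful} if for each $t$ there are only finitely many $t'$ with $X_t\cap X_{t'}$ infinite.
\end{defn}

A strongly minimal reduct fails to be locally modular exactly when it has a nearly faithful family of dimension at least $2$ (see \cite[Theorem~8.2.11]{Ma} and \cite[\S2.2]{CHY}). The existence of such a family will be our only hypothesis, and we do not assume strong minimality. This covers the \emph{ample} families of \cite{HS}, in which any two points of some two-dimensional set lie on a common curve, since for them $4\le\dim T+2$.\footnote{Near faithfulness is a standing convention from \cite[\S4.4]{HS} on. Some such condition is necessary: unions of two vertical lines join any two points and are definable in a pure set.}

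\subsection{Reductions}\label{reductions}

We may assume that the family has the form $C\subseteq M^2\times T$ with $T\subseteq M^2$ and $\dim T=2$. Indeed, starting from $X$, fix some entries of the parameter to make the parameter set two-dimensional. Some coordinate projection $\rho$ of this set to $M^2$ has two-dimensional image. Discard the infinite fibres of $\rho$ and put $C_t=\bigcup_{\rho(s)=t}X_s$. This family is again nearly faithful.

Cutting $M$ into affine pieces, we may assume that it is closed in an affine space. Name all elements of $M(k)$. For every algebraically closed $K\supseteq k$, the $K$-points of $M$ form an elementary extension of $\Mm$. Fix such a $K$ with $|K|>|k|$, so that this extension is saturated. It suffices to interpret an infinite field there, because the condition on parameters that given formulas interpret an infinite field is first order. (For infiniteness, use elimination of imaginaries in $K$ and the bound on finite fibres.) We work in $K$ and, when needed, in its algebraically closed extensions.

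\subsection{Ranks and specializations}

Write $\rk(a/B)$ for Morley rank in $\Mm$. It is the least dimension of a $B$-definable set containing $a$. Write $\td(a/B)$ for the transcendence degree of $k(B,a)$ over $k(B)$. Both are additive, and $\td\le\rk$. We write $a\sim_B b$ if $k(B,a)^\alg=k(B,b)^\alg$.

A tuple $a'$ \emph{specializes} to $a$ over $B$ if every polynomial over $k(B)$ vanishing at $a'$ vanishes at $a$. If the converse also holds, the tuples are \emph{conjugate} over $B$. Conjugate tuples from $M$ have the same type over the elements of $M$ in $B$. We omit $B$ when it is empty. Three elementary facts will be used.

\begin{enumerate}[label=(\Alph*)]
\item\label{S} If $a'$ specializes to $a$ over $B$, then $\td(a'/B)\ge\td(a/B)$. In case of equality they are conjugate over $B$.
\item\label{coh} If $\td(a/B)=\rk(a/B)$, then $\td(b/Bc)=\rk(b/Bc)$ for all tuples $b,c$ from $\acl(Ba)$. Indeed, $\rk(a/B)=\rk(a/Bbc)+\rk(b/Bc)+\rk(c/B)$, the same holds for $\td$, and $\td\le\rk$ term by term.
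\item\label{stat} The type of a tuple in $M^r$ of rank $r$ is determined by the types of its entries, because types over the model $M(k)$ are stationary.
\end{enumerate}

A \emph{flag} is a pair $(P,t)$ with $P\in C_t$. It has $\td(P,t)\le3$, and we call it \emph{generic} if equality holds. Points $P,Q\in M^2$ are \emph{separated} if only finitely many $t$ satisfy $P,Q\in C_t$. This is a definable relation.

\begin{lemma}\label{flags}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $(P,t)$ is a generic flag, then $\td(P)=\td(t)=2$.
\item If $\td(P)=2$ and $P,Q$ are not separated, then $\td(P,Q)=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\td(P/t)\le1$, we have $\td(t)=2$ and $\td(P/t)=1$. If $\td(P)=1$, then $C_t$ contains all but finitely many points of the locus of $P$ over $k$. So does $C_{t'}$ for each of the infinitely many conjugates $t'$ of $t$, contradicting near faithfulness.

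(ii) Every $t$ with $P\in C_t$ has $\td(t/P)\le 1$. Choose curves $C_t,C_{t'}$ through $P$ and $Q$ with $\td(t,t'/P,Q)=2$. Then $t'$ is not algebraic over $t$, so $C_t\cap C_{t'}$ is finite and $Q$ is algebraic over $t,t'$. Hence $\td(Q/P)+2=\td(t,t'/P)\le2$.
\end{proof}

\section{Slopes}\label{slopes}

In this section we find a copy of the affine plane infinitesimally close to a generic point of $M^2$.

\subsection{Deforming incidences}

Let $\phi\in M^4$ be a generic flag. By Lemma~\ref{flags}(i), none of its four entries lies in $M(k)$. For each entry choose a regular function on $M$, defined over $k$, whose value there is transcendental over $k$. The relations over $k$ among the four values are generated by one irreducible polynomial $h$. We regard $h$ as a function on $M^4$ and call it an \emph{equation of $\phi$}. It is also an equation of every conjugate of $\phi$.

\begin{lemma}\label{open}
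\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $h$ be an equation of a generic flag $\phi$. If $\phi'\in M^4$ specializes to $\phi$ and $h(\phi')=0$, then $\phi'$ is a flag.
\item Let $P,Q$ be separated, with $\td(P)=2$. If $(P',Q')\in M^4$ specializes to $(P,Q)$, then $P',Q'$ are separated.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The four chosen functions also take transcendental values at $\phi'$, so $\phi'$ is algebraic over these values. Thus $\td(\phi')\le3$, and $\phi'$ is conjugate to $\phi$ by~\ref{S}.

(ii) Otherwise $\td(P',Q')=2$ by Lemma~\ref{flags}(ii). The two pairs are then conjugate by~\ref{S}, although only one of them is separated.
\end{proof}

Let $\Omega$ be an algebraic closure of $K((\eps))$ and let $R$ be its valuation ring. The residue map $R\to K$ will be called \emph{reduction}. A tuple from $R$ specializes to its reduction over any subset of $K$. The next lemma is the usual continuity of roots.

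\begin{lemma}\label{lift}
Let $W$ be an affine algebraic set over $K$, of dimension $r$ at a point $w\in W(K)$. Let $g_1,\dots,g_r$ be polynomials over $R$. If $w$ is an isolated common zero on $W$ of their reductions, then $g_1,\dots,g_r$ have a common zero in $W(R)$ that reduces to $w$.
\end{lemma}

\begin{proof}
The coefficients lie in the valuation ring $K[[\pi]]$ of a finite extension of $K((\eps))$. Let $S$ be the completed local ring of $W\times\A^1$ at $(w,0)$, with $\pi$ as the coordinate on $\A^1$. It has dimension $r+1$, so by Krull's principal ideal theorem the $g_i$ lie in a non-maximal prime $\mathfrak p$. By hypothesis $S/(\pi,g_1,\dots,g_r)$ is finite-dimensional over $K$. Therefore $\pi\notin\mathfrak p$, and the domain $S/\mathfrak p$ is a finite extension of $K[[\pi]]$ by the complete form of Nakayama's lemma \cite[Theorem~8.4]{Mat}. Embed it in $\Omega$ over $K[[\pi]]$. The image lies in $R$ by integrality. The map to $R$ is local, as the only prime of $S/\mathfrak p$ containing $\pi$ is the maximal ideal. The images of the coordinates on $W$ give the required point.
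\end{proof}

\subsection{The infinitesimal affine plane}

Fix a generic flag $(O,\tau)$ for the rest of the paper, and put $k_1=k(O)^\alg$. By Lemma~\ref{flags}(i), $\td(O/\tau)=\td(\tau/O)=1$. Permuting the variables of $C$ if necessary, we assume that the first entry of $O$ is transcendental over $k(\tau)$, and that the first entry of $\tau$ is transcendental over $k_1$. We call the first entry of any parameter $t\in M^2$ its \emph{direction}.

\begin{prop}\label{plane}
There is a map $A\mapsto\hat A$ from $K^2$ to $M(R)^2$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $\hat A$ reduces to $O$, and the origin is sent to $O$.
\item If $A_1\ne A_2$, then $\hat A_1,\hat A_2$ are separated.
\item If the line $A_1A_2$ has slope $\sigma\in K\setminus k_1$, then $\hat A_1,\hat A_2\in C_{t'}$ for some $t'\in M(R)^2$ whose direction reduces to an element $d\sim_O\sigma$.
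\end{enumerate}
\end{prop}

\begin{proof}
\emph{Coordinates.} Let $h(x,y,u,v)$ be an equation of $(O,\tau)$, where $x,y,u,v$ are the functions chosen for the four entries, in order. The values of $x,u,v$ are algebraically independent, and so are those of $x,y,u$. Hence $h$ involves both $y$ and $v$. In characteristic $p>0$, replace the function $y$ by $y^p$ as long as $h$ is a polynomial in $y^p$, and do the same for $v$. Now $\partial h/\partial y$ and $\partial h/\partial v$ are non-zero polynomials of smaller degree than $h$, so neither vanishes at $(O,\tau)$. Subtract constants in $k_1$ from $x$ and $y$ to make them vanish at $O$, and rewrite $h$ accordingly, so that it remains the same function on $M^4$.

The point $O$ is an isolated zero of $x$ and $y$. By Lemma~\ref{lift}, any two elements of the maximal ideal of $R$ are therefore the values of $x,y$ at some point of $M(R)^2$ reducing to $O$.

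\smallskip
\emph{The slope.} By the formal implicit function theorem there is a series $\varphi(X)=\sum_{i\ge1}c_iX^i$ over $k_1(\tau)$ with $h(X,\varphi(X),\tau)=0$. We claim that some $c_i$ is not in $k_1$. Suppose otherwise, and take $P$ reducing to $O$ with $x(P)=\eps$ and $y(P)=\varphi(\eps)$. For each of the infinitely many conjugates $t\in M(K)^2$ of $\tau$ over $k_1$ we have $h(P,t)=0$, so $P\in C_t$ by Lemma~\ref{open}(i). Two of these curves have finite intersection. Hence $P$ is $K$-rational, contradicting $x(P)=\eps$.

Let $n$ be least with $c_n\notin k_1$. Put $f=\sum_{i<n}c_iX^i$ and expand
\[
h(X,f(X)+Z,u,v)=\sum_{i,j}h_{ij}X^iZ^j,\qquad h_{ij}\in k_1[u,v].
\]
Here $h_{01}(\tau)=(\partial h/\partial y)(O,\tau)\neq0$. Substituting $\tau$ and $Z=c_nX^n+\cdots$ gives
\[
h_{i0}(\tau)=0\quad(i<n),\qquad c_n=s(\tau),\quad\text{where } s=-h_{n0}/h_{01}.
\]
Let $\lambda\in k_1[u,v]$ be the irreducible polynomial vanishing at $\tau$, and write $h_{i0}=\lambda e_i$ for $i<n$. Since $(\partial h_{00}/\partial v)(\tau)\ne0$, we have $e_0(\tau)\ne0$. Since $c_n\notin k_1$, the function $s$ is non-constant on the irreducible plane curve $\lambda=0$.

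\smallskip
\emph{Rescaling.} For each $A\in K^2$ choose $\xi,\eta$ with $A=(\xi^n,\eta)$, and choose $\hat A$ reducing to $O$ with
\[
x(\hat A)=\eps\xi,\qquad y(\hat A)=f(\eps\xi)+\eps^n\eta .
\]
For the origin choose $O$ itself. This map is injective and satisfies (i). If $\hat A_1,\hat A_2$ are not separated, then by Lemma~\ref{flags}(ii) and~\ref{S} the pair is conjugate to its reduction $(O,O)$, so $\hat A_1=\hat A_2$. This proves (ii).

Whenever $\lambda(t)=\eps^n\beta$, we have $h(\hat A,t)=\eps^nG_A(t,\beta)$, where
\[
G_A=\beta\sum_{i<n}\eps^ie_i\,\xi^i+\sum_{i+nj\ge n}\eps^{i+nj-n}h_{ij}\,\xi^i\eta^j .
\]
The reduction of $G_A$ is $e_0\beta+h_{n0}\xi^n+h_{01}\eta$. As a condition on $A$, its vanishing defines a line of slope $s(t)$.

Now let $A_i=(\xi_i^n,\eta_i)$ and $\sigma$ be as in (iii). Consider the following three equations in $(t,\beta)\in M^2\times\A^1$:
\[
\lambda=\eps^n\beta,\qquad G_{A_1}=0,\qquad G_{A_2}=0 .
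\]
Where $e_0h_{01}\neq0$, their reductions are equivalent to
\[
\lambda=0,\qquad s=\sigma,\qquad \beta=(\sigma\xi_1^n-\eta_1)\,h_{01}/e_0 .
\]
Both $\sigma$ and $s(\tau)$ are transcendental over $k_1$, so some conjugate $t_0$ of $\tau$ over $k_1$ has $s(t_0)=\sigma$. It gives a solution of the reduced system. This solution is isolated, because the first two equations leave finitely many values for $(u,v)$, and $(u,v)$ is finite-to-one near $t_0$. Lemma~\ref{lift} lifts it to a solution $(t',\beta')$ over $R$. Then $h(\hat A_i,t')=0$ and $(\hat A_i,t')$ reduces to $(O,t_0)$, so $\hat A_i\in C_{t'}$ by Lemma~\ref{open}(i). Finally, $\td(t_0/O)=1$, and both $\sigma=s(t_0)$ and the direction $d$ of $t_0$ are transcendental over $k_1$. Hence $d\sim_O\sigma$.
\end{proof}

\section{Interpretation of the field}\label{field}

\subsection{The field configuration}

The following is Hrushovski's group configuration theorem \cite[Theorem~5.4.5]{Pi}, combined with his classification of groups acting on a strongly minimal set \cite[Theorem~3.27]{Po}.

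\begin{fact}\label{conf}
Suppose that, over some set of parameters, tuples $a,b,c,x,y,z$ satisfy the following conditions.
\begin{enumerate}[label=\textup{(\roman*)}]
\item They are pairwise independent, $a,b,c$ have rank $2$, and $x,y,z$ have rank $1$.
\item $\rk(a,b,c)=4$ and $\rk(a,x,y)=\rk(b,x,z)=\rk(c,y,z)=3$, while every other triple is independent.
\item The canonical bases of $\stp(x,y/a)$, $\stp(x,z/b)$ and $\stp(y,z/c)$ have rank $2$.
\end{enumerate}
Then $\Mm$ interprets an infinite field.
\end{fact}

The standard example, in the field $K$ itself, is
\begin{equation}\label{standard}
(g,\ g',\ g'g^{-1},\ \zeta,\ g\zeta,\ g'\zeta),
\end{equation}
where $g,g'$ are affine maps $K\to K$, identified with their pairs of coefficients, and $\td(g,g',\zeta)=5$. Transferring this example to a reduct is a familiar step (compare \cite{HS,HOP}). We check that it is enough to transfer the single triple $(g,\zeta,g\zeta)$.

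\begin{lemma}\label{transfer}
Let $B\subseteq M$ be finite, and let $a\in M^2$ and $x,y\in M$ satisfy $\rk(a,x,y/B)\le3$. Suppose that
\[
a\sim_B g,\qquad x\sim_B\zeta,\qquad y\sim_B g\zeta
\]
for an affine map $g$ and some $\zeta\in K$ with $\td(g,\zeta/B)=3$. Then $\Mm$ interprets an infinite field.
\end{lemma}

\begin{proof}
We work over $B$ and drop it from the notation. Since $\rk(a,x)\ge\td(a,x)=3$, we have $y\in\acl(a,x)$. Choose $(b,g',z)$ conjugate to $(a,g,y)$ over $x,\zeta$, with $\td(g,g',\zeta)=5$. Then $b\sim g'$, $z\sim g'\zeta$ and $z\in\acl(b,x)$. Next, for $i=1,2$ choose $(x_i,\zeta_i,y_i,z_i)$ conjugate to $(x,\zeta,y,z)$ over $a,b,g,g'$, with $\td(g,g',\zeta,\zeta_1,\zeta_2)=7$. All the elements of $M$ chosen so far lie in $\acl(a,b,x,x_1,x_2)$. This tuple in $M^7$ has transcendence degree $7$, hence rank $7$. By~\ref{coh}, $\rk$ and $\td$ agree on all these elements.

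Now add $y_1,y_2$ to $B$, and put $c=(z_1,z_2)$. We still have $\td(g,g',\zeta)=5$. The affine map $g'g^{-1}$ is determined by its values $g'\zeta_i$ at the two points $g\zeta_i$, and these points are now algebraic over $B$. So $c\sim g'g^{-1}$. Thus $(a,b,c,x,y,z)$ is related by $\sim$, entry by entry, to \eqref{standard}. This gives (i) and (ii) of Fact~\ref{conf}.

For (iii), let $e$ be the canonical base of $\stp(x,y/a)$, so that $\rk(e)\le2$ and $\rk(x,y/e)=1$. Let $(\tilde x,\tilde y)$ be an algebraically independent conjugate of $(x,y)$ over $k(B,a)^\alg$. The two pairs have the same type over the model $M(k(B,a)^\alg)$, hence over $e$. They correspond to two independent generic points of the graph of $g$, and these determine $g$. Therefore
\[
4=\td(x,y,\tilde x,\tilde y)\le\rk(x,y,\tilde x,\tilde y)\le\rk(e)+2 .
\]
The same argument applies to $b$ and $c$.
\end{proof}

\subsection{Quadrangles}

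\begin{defn}
Put $P_0=O$. A \emph{quadrangle} is a tuple $q\in M^{18}$ consisting of points $P_1,P_2,P_3\in M^2$ and parameters $t_{ij}=t_{ji}\in T$, for $0\le i<j\le3$, such that $P_i$ and $P_j$ are separated and lie on $C_{t_{ij}}$. For $d\in M^6$, let $\Qq(d)$ be the set of quadrangles in which each $t_{ij}$ has direction $d_{ij}$.
\end{defn}

The sets $\Qq(d)$ are uniformly definable over $O$. Separation gives $t_{ij}\in\acl(P_i,P_j)$, so every quadrangle satisfies $\rk(q/O)\le6$.

Let $A_0\in K^2$ be the origin, and choose $A_1,A_2,A_3\in K^2$ with coordinates algebraically independent over $k_1$. Let $\sigma_{ij}$ be the slope of the line $A_iA_j$. Any two of these slopes are algebraically independent over $k_1$. Together the six slopes determine $(A_1,A_2,A_3)$ exactly up to a common scalar factor, so they have transcendence degree $5$ over $k_1$.

Proposition~\ref{plane} provides a quadrangle $\hat q$ over $R$ with vertices $\hat A_i$. From now on, $d'\in M(R)^6$ is its tuple of directions and $d\in M(K)^6$ is the reduction of $d'$. Thus
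\[
\hat q\in\Qq(d'),\qquad d_{ij}\sim_O\sigma_{ij},\qquad \td(d/O)=5 .
\]

\begin{lemma}\label{criterion}
Let $B\subseteq M$ be a finite set containing the entries of $O$, such that $d_{0i},d_{ij}\in\acl(B)$ for some distinct $i,j\in\{1,2,3\}$. If $\td(B/O)\le2$ and $\rk(d/B)\le3$, then $\Mm$ interprets an infinite field.
\end{lemma}

\begin{proof}
By symmetry let $(i,j)=(1,2)$. The field $F=k(B)^\alg$ contains $\sigma_{01}$ and $\sigma_{12}$, and the other four slopes have transcendence degree at least $5-2=3$ over $F$. Make $A_0A_1$ vertical and $A_1A_2$ horizontal by a linear change of coordinates over $F$. This acts on slopes by a fractional linear map over $F$, so the four new slopes still satisfy $\sigma_{lm}\sim_B d_{lm}$. After multiplication by a scalar, which does not change slopes, we have $A_1=(0,1)$, $A_2=(\alpha,1)$ and $A_3=(\mu,\nu)$. Then
\[
\sigma_{02}=\frac1\alpha,\qquad\sigma_{03}=\frac\nu\mu,\qquad
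\sigma_{13}=\frac{\nu-1}{\mu},\qquad\sigma_{23}=\frac{\nu-1}{\mu-\alpha},
\]
and therefore
\[
\sigma_{03}=\Bigl(1-\frac{\sigma_{02}}{\sigma_{23}}\Bigr)\sigma_{13}+\sigma_{02}.
\]
It follows that $\sigma_{02},\sigma_{23},\sigma_{13}$ are algebraically independent over $F$, and that $\sigma_{03}=g\sigma_{13}$ for an affine map $g\sim_B(\sigma_{02},\sigma_{23})$. Apply Lemma~\ref{transfer} with $a=(d_{02},d_{23})$, $x=d_{13}$ and $y=d_{03}$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{main}
Let $\Mm$ be a reduct of an algebraic curve over an algebraically closed field. If $\Mm$ defines a nearly faithful family of curves of dimension at least $2$, then it interprets an infinite field.
\end{thm}

\begin{proof}
Make the reductions of Section~\ref{reductions}, and let $\hat q,d',d$ be as above. Suppose that no infinite field is interpretable. We will compare the sizes of $\Qq(d)$ and $\Qq(d')$ in $M(\Omega)$.

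\medskip\noindent\textbf{Claim 1.} \emph{We have $\rk(d/O)=6$, and $\Qq(d)$ is finite.}

\smallskip
If $\rk(d/O)\le5$, then Lemma~\ref{criterion} applies to $B=(O,d_{01},d_{12})$, since $\rk(B/O)=\td(B/O)=2$. So $\rk(d/O)=6$. As quadrangles have rank at most $6$ over $O$, the definable set $\Qq(d)$ has rank $0$. In particular its points are $K$-rational.

\medskip\noindent\textbf{Claim 2.} \emph{We have $|\Qq(d')|=|\Qq(d)|$.}

\smallskip
It suffices to show that $d'$ and $d$ have the same type over $O$. By~\ref{S}, either they are conjugate over $O$, or $\td(d'/O)=6$. In the second case $(O,d')$ and $(O,d)$ are both tuples in $M^8$ of rank $8$. Their corresponding entries are conjugate by~\ref{S}, so the types agree by~\ref{stat}.

\medskip\noindent\textbf{Claim 3.} \emph{In any $q\in\Qq(d)$, all twelve flags $(P_i,t_{ij})$ are generic, and $P_1\neq O$.}

\smallskip
Let $\{i,j,l\}=\{1,2,3\}$ and put $B=(O,P_i,t_{ij})$. Then $d_{0i},d_{ij}\in\acl(B)$. The quadrangle is algebraic over its vertices and $P_j\in C_{t_{ij}}$, so
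\[
\rk(d/B)\le\rk(P_j/B)+\rk(P_l/B)\le1+2 .
\]
Since there is no field, Lemma~\ref{criterion} forces $\td(P_i,t_{ij}/O)=3$. Thus the flag $(P_i,t_{ij})$ is generic and algebraically independent of $O$. By Lemma~\ref{flags}(i), $\td(O,P_i)=4$, and in particular $P_i\ne O$. Each of $O$ and $P_i$ has transcendence degree at most $1$ over $t_{0i}$. So the flags $(P_i,t_{0i})$ and $(O,t_{0i})$ have transcendence degree at least $4-1=3$, and are generic as well.

\medskip\noindent\textbf{Claim 4.} \emph{Every $q\in\Qq(d)$ is the reduction of an element of $\Qq(d')$.}

\smallskip
By Claim~3 we can choose an equation for each of the twelve flags of $q$. These equations define a closed set $V\subseteq M^{18}$ over $k(O)$. All four vertices of $q$ have transcendence degree $2$, so both parts of Lemma~\ref{open} apply: every point of $V$ that specializes to $q$ over $O$ is a quadrangle.

Write $q=(d,w)$ with $w\in M^{12}$. Consider an irreducible component through $w$ of the fibre $V_d$. Its generic point over $k(O,d)^\alg$ specializes to $w$, and so gives an element of the finite set $\Qq(d)$. That generic point is thus algebraic over $O,d$, which means that $w$ is isolated in $V_d$. No entry of $w$ lies in $M(k)$, so $M^{12}$ has dimension $12$ at $w$. Lemma~\ref{lift}, applied to the twelve equations of $V_{d'}$, gives a point $(d',w')\in V(R)$ reducing to $q$. By the previous paragraph it is a quadrangle.

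\medskip
Claim~4 produces $|\Qq(d)|$ distinct elements of $\Qq(d')$. None of them is $\hat q$, by Claim~3, because all vertices of $\hat q$ reduce to $O$. Hence $|\Qq(d')|>|\Qq(d)|$, contradicting Claim~2.
\end{proof}

\begin{rem}
An infinite field interpretable in an algebraically closed field is definably isomorphic to it \cite[Theorem~4.15]{Po}. This completes the statement in the introduction. If $\Mm$ is strongly minimal, weak elimination of imaginaries \cite[\S8.2]{Ma} presents the field as the quotient of a definable set by an equivalence relation with finite classes, which is the form of \cite[Conjecture~1]{HS}.
\end{rem}

\end{document}
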